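# Flocking of Multi-agent Dynamical Systems on Switching Graphs with a Near-Minimum Set of Pseudo-leaders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flock can follow a virtual leader even when only some members, the pseudo-leaders, receive the leader's velocity. Zhou, Yu, Wu, Small and Lu gave an eigenvalue test for a candidate set on a fixed graph, and suggested choosing a new set whenever the graph switches. This paper seeks one small set that works while the network switches arbitrarily among $q$ weighted graphs. The exact requirement is that the set pass the test in every graph. We give a deterministic polynomial-time algorithm that finds such a set within a factor $(4+o(1))\ln q$ of the minimum size, whatever the number of agents and the weights. Against the smallest set that passes the test with any fixed margin, a randomized algorithm achieves $(1+o(1))\ln q$. This last factor is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

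## I. Introduction

Birds, fish and teams of robots can travel as a group although each member reacts only to a few others. Reynolds [2] reproduced this behavior with three local rules:

- keep clear of close neighbors;
- adopt the velocity of the neighbors;
- do not drift away from them.

In control-theoretic models, an artificial potential function (APF) implements the first and third rules, and diffusive velocity coupling implements the second [3], [4]. A virtual leader supplies the desired motion, and it need not be visible to everyone [5].

Zhou, Yu, Wu, Small and Lu [1] asked which agents should be informed. They showed that a set suffices if, after its rows and columns are removed from the Laplacian, the least eigenvalue exceeds the one-sided Lipschitz constant $\alpha$ of the agents. This tests a given set but does not find a small one. For switching graphs they proposed repeating the choice at each switch. That requires knowledge of the switching signal, and every agent ever chosen must be able to receive the leader's velocity.

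One informed agent is enough if the coupling weights may also be adapted [6]. With given weights, selection is a combinatorial problem. Spectral bounds and heuristics appear in [7], [8], and [8] proves NP-hardness. Clark *et al.* [9] gave a greedy algorithm whose ratio depends on the matrix and on the next-to-last greedy step, and left the removal of such dependence as future work. For the related spectral radius problem on one graph with $N$ nodes, Saha *et al.* [10] obtained the ratio $O(\log N)$ with a relaxed threshold. Under switching, common leader sets have been studied for noise rejection [11] and for linear agents with dwell-time constraints [12], [13]. Those works use other criteria and submodularity-based bounds.

In this paper, the network switches arbitrarily among $q$ graphs, and the pseudo-leaders are chosen once. Treating the graphs separately and taking the union can lose a factor of order $q$. We show that the correct order is $\ln q$, with no dependence on $N$, on the weights or on any spectral gap. When a fixed margin is allowed, we also determine the leading constant. To our knowledge, no guarantee of this kind has been published for the criterion of [1] under switching.

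Several tools are borrowed. The trace potential comes from the barrier method [14], which Ravichandran [15] applied to principal submatrices. We also use multiplicative weights [16] and rounding followed by alteration [17]. The idea of hitting walks is used in [10], and our separation of good and bad agents is inspired by Sznitman's treatment of random obstacles [18].

Section II gives the model and the matrix lemmas. Section III proves the flocking criterion, the two selection theorems and the lower bound. Section IV discusses extensions, Section V gives two examples, and Section VI concludes.

## II. Preliminaries

### A. Graph theory

The agents form the set $\mathcal V=\{1,\dots,N\}$. A graph is given by weights $w_{ij}=w_{ji}\ge0$ and need not be connected. Its Laplacian $L$ has off-diagonal entries $-w_{ij}$ and zero row sums. It is the matrix $-\mathbf W$ of [1].

For a symmetric matrix $M$, let $M_{-S}$ denote $M$ with the rows and columns in $S$ removed. An empty matrix counts as positive definite, with least eigenvalue $+\infty$.

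**Definition 1.** For Laplacians $L_1,\dots,L_q$ and $\alpha\ge0$, put
$$
\Lambda(S)=\min_{k}\lambda_{\min}\big((L_k)_{-S}\big),\qquad m(\alpha)=\min\{|S|:\Lambda(S)>\alpha\}.
$$
A set with $\Lambda(S)>\alpha$ is *admissible*. Since Laplacians are singular, $m(\alpha)\ge1$.

### B. Model description

The agents and the virtual leader move in $\mathbb R^n$ according to
$$
\dot{\mathbf p}_i=\mathbf v_i,\quad \dot{\mathbf v}_i=\mathbf f(\mathbf v_i)+\mathbf u_i,\qquad
\dot{\mathbf p}_l=\mathbf v_l,\quad \dot{\mathbf v}_l=\mathbf f(\mathbf v_l). \tag{1}
$$

**Assumption 1 (A1).** The map $\mathbf f$ is locally Lipschitz, and $(\mathbf y-\mathbf z)^\top(\mathbf f(\mathbf y)-\mathbf f(\mathbf z))\le\alpha\|\mathbf y-\mathbf z\|^2$ for all $\mathbf y,\mathbf z$.

The total potential is
$$
U=\sum_{i<j}\omega_{ij}V_{ij}(\|\mathbf p_i-\mathbf p_j\|_\sigma),
$$
where the $\omega_{ij}\ge0$ are fixed and $\|\mathbf y\|_\sigma=(\sqrt{1+\sigma\|\mathbf y\|^2}-1)/\sigma$ with $\sigma>0$. Each APF $V_{ij}$ is nonnegative, is $C^2$ on $(0,\infty)$, and tends to infinity at both ends of that interval.

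For a pseudo-leader set $S$, the control law is
$$
\mathbf u_i=-\sum_j w_{ij}(t)(\mathbf v_i-\mathbf v_j)-\nabla_{\mathbf p_i}U-h_i(\mathbf v_i-\mathbf v_l). \tag{2}
$$
Here $h_i\equiv0$ for $i\notin S$. For $i\in S$, we take $\dot h_i=\kappa_i\|\mathbf v_i-\mathbf v_l\|^2$ with $\kappa_i>0$ and $h_i(0)\ge0$.

The Laplacian $L(t)$ of the weights $w_{ij}(t)$ is any measurable function with values in the convex hull of $L_1,\dots,L_q$. No dwell time is imposed. The model of [1] is the case $q=1$, $\omega_{ij}=w_{ij}$.

### C. Mathematical preliminaries

The symbols $\le,\ge$ compare vectors and matrices entrywise, while $\preceq,\succ$ refer to definiteness. The all-ones vector is $\mathbf 1$, the $s$-th unit vector is $\mathbf 1_s$, and $x(S)=\sum_{i\in S}x_i$. Matrix norms are spectral norms. Algorithmic inputs are rational, and running times refer to their bit length.

**Definition 2.** A *Z-matrix* is a symmetric matrix with nonpositive off-diagonal entries. A set $S$ *repairs* a Z-matrix $M$ if $M_{-S}\succ0$. The least size of such a set is $\operatorname{opt}(M)$.

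Thus $S$ is admissible exactly when it repairs every $L_k-\alpha I$. Any superset of a repairing set also repairs.

If $G$ is the inverse of a positive definite Z-matrix $H$, we write $G^Z$ for the inverse of $H_{-Z}$, padded with zeros to full size. The following facts are standard [19].

**Lemma 1.** Let $H$ be a Z-matrix.

(a) Its least eigenvalue has a nonnegative eigenvector. If $H\succ0$, then $H^{-1}\ge0$.

(b) If $\phi\le\psi$ and $\phi_i=\psi_i$, then $(H\phi)_i\ge(H\psi)_i$.

(c) If $H\succ0$, $G=H^{-1}$ and $s\notin Z$, then
$$
G^Z-G^{Z\cup\{s\}}=\frac{G^Z\mathbf 1_s\mathbf 1_s^\top G^Z}{G^Z_{ss}}\ge0 .
$$

Given a Z-matrix $M$ and a vector $g\ge0$, we use the notation
$$
D=\operatorname{diag}(g),\qquad H=M+D,\qquad G=H^{-1},\qquad z_i=g_iG_{ii}
$$
whenever $H\succ0$. One may view $g_i$ as a finite feedback gain at agent $i$. We call $z_i$ its *load*. The next lemma converts loads into pseudo-leaders.

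**Lemma 2.** If $H\succ0$, a set that repairs $M$ and has at most $\sum_i z_i=\operatorname{tr}(DG)$ elements can be found in polynomial time.

*Proof.* Take $i$ with $g_i>0$. The Schur complement of $H_{-\{i\}}$ in $H$ is $s+g_i>0$, where $s$ does not depend on $g_i$. Block inversion gives $G=G^{\{i\}}+\xi\xi^\top/(s+g_i)$, where $\xi_i=1$ and $\xi$ does not depend on $g_i$. Hence
$$
\operatorname{tr}(DG)=\operatorname{tr}(DG^{\{i\}})+\frac{c+g_i}{s+g_i},\qquad c=\sum_{j\ne i}g_j\xi_j^2\ge0 .
$$

If $c\ge s$, the fraction is at least $1$. In this case, select $i$ and delete its row and column. If $c<s$, then $s>0$ and the fraction increases with $g_i$. In this case, set $g_i=0$.

Either step preserves positive definiteness and shrinks the support of $g$. Neither increases the trace plus the number of selected agents. At the end $D=0$, so the selected set repairs $M$. ∎

For the rest of this section, fix a rational $\eta\in(0,\frac12]$ and put $\rho=4/(1-\eta)^2$. Running times may be polynomial in $1/\eta$.

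**Lemma 3.** Let $M$ be a Z-matrix and let $0<x_i<1/\rho$ for all $i$. In polynomial time one can find one of the following:

(i) a vector $g>0$ with $M+\frac12D\succ0$ and $z_i\le\rho x_i$ for all $i$;

(ii) a vector $a\ge0$ with $a^\top x\le1-\eta$ and $a(S)\ge1$ for every $S$ that repairs $M$.

*Proof.* Choose $\tau>0$ below the least eigenvalue of every positive definite principal submatrix of $M$. Polynomially many bits suffice, because a positive definite integer matrix has determinant at least $1$. Put $M'=M-\tau I$.

Start with all $g_i$ so large that $M'+\frac12D\succ0$ and $z_i\ge g_i/(M_{ii}+g_i)\ge1-\eta$. Then
$$
z_i\ge(1-\eta)\rho x_i\quad\text{for all }i. \tag{3}
$$
While some $z_i>\rho x_i$, lower $g_i$ continuously to $(1-\eta)g_i$. Stop altogether if $M'+\frac12D$ becomes singular on the way.

Throughout, $H\succeq\tau I+\frac12D$. Lowering $g_i$ does not decrease any diagonal entry of $G$, so (3) persists. Since $z_i\le g_i/\tau$, a gain is lowered only if it exceeds $\tau\rho x_i$. The number of steps is therefore polynomial. If the loop ends normally, (i) holds.

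Otherwise $M'+\frac12D$ is singular and positive semidefinite. The stopping value of $g_i$ is rational, because the determinant is affine in $g_i$. The kernel is one-dimensional, because the submatrix without $i$ is unchanged and positive definite. So we obtain a rational vector $u\ge0$, $u\ne0$, with
$$
M'u=-\tfrac12Du,\qquad Hu=(\tau I+\tfrac12D)u\ge0 .
$$

Let $S$ repair $M$, so that it also repairs $M'$. Put $y=G^SHu$, $\xi=u-y$ and $\mu=H\xi$. The vector $y$ is nonnegative and vanishes on $S$. Hence $\mu=0$ off $S$, and $\mu\ge0$ on $S$. From $\xi=G\mu$ we get $u_s=\xi_s\ge G_{ss}\mu_s$ for $s\in S$. Therefore
$$
\xi^\top H\xi=\sum_{s\in S}\mu_su_s\le\sum_{s\in S}\frac{u_s^2}{G_{ss}} .
$$
On the other hand, $M'\preceq H-D$ and $u_i\xi_i-\xi_i^2\le u_i^2/4$ give
$$
0\le y^\top M'y=-\tfrac12u^\top Du+u^\top D\xi+\xi^\top M'\xi\le\xi^\top H\xi-\tfrac14u^\top Du .
$$
Thus $a_i=4u_i^2/(G_{ii}\,u^\top Du)$ satisfies $a(S)\ge1$. By (3), $a^\top x\le4/((1-\eta)\rho)=1-\eta$. ∎

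**Lemma 4.** Let $m\ge1$ be the least size of a set that repairs all of the Z-matrices $M_1,\dots,M_q$. In polynomial time one can find an integer $b\le m$ and a vector $x>0$ with $x(\mathcal V)=b$ that have the following property. With $T=\{i:x_i\ge1/\rho\}$, every $(M_k)_{-T}$ comes with a vector of gains satisfying Lemma 3(i).

*Proof.* Try $b=1,2,\dots$ in turn, starting each trial from $y=\mathbf 1$. In each round, put $x=by/y(\mathcal V)$ and apply Lemma 3 to every $(M_k)_{-T}$. If all calls return (i), stop. Otherwise take a returned vector $a$, extend it by zero on $T$, and replace each $y_i$ by $(1+\eta a_i)y_i$.

Suppose $b=m$, and let $S^*$ be an optimal set. Since $S^*\setminus T$ repairs $(M_k)_{-T}$, we have $a(S^*)\ge1$. Each update therefore multiplies $\prod_{i\in S^*}y_i$ by at least $1+\eta\ge e^{\eta-\eta^2/2}$. It multiplies $y(\mathcal V)$ by $1+\eta a^\top x/b\le e^{(\eta-\eta^2)/b}$. After $r$ updates,
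$$
e^{r(\eta-\eta^2/2)/b}\le\max_i y_i\le Ne^{r(\eta-\eta^2)/b},
$$
so $r\le2b\eta^{-2}\ln N$. We abandon any trial that exceeds this number of updates. Some $b\le m$ then succeeds.

In every trial, $\ln(1/\min_i x_i)$ stays polynomially bounded. The bit length of $a$ depends on $x$ only through this quantity, so all numbers have polynomial length. ∎

**Corollary 1.** A set of size at most $\rho\operatorname{opt}(M)$ that repairs a Z-matrix $M$ can be found in polynomial time.

*Proof.* If $M\succ0$, return the empty set. Otherwise apply Lemma 4 with $q=1$, and add to $T$ the set given by Lemma 2 for $M_{-T}$. The size is at most $\rho x(T)+\rho x(\mathcal V\setminus T)=\rho b$. ∎

This one-graph statement serves only as a subroutine. Our subject is the dependence on $q$.

## III. Main Results

### A. The flocking criterion

We first confirm that admissibility is the right requirement. The sufficiency part adapts the Lyapunov function of [1].

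**Theorem 1.** Suppose that A1 holds and $\Lambda(S)>\alpha$. For every signal $L(t)$ and every initial state with $U<\infty$, the solution of (1), (2) exists for all $t\ge0$ and has these properties:

1. $\mathbf v_i-\mathbf v_l\to0$ for every $i$, and the gains $h_i$ converge.
2. If $\omega_{ij}>0$, the distance between agents $i$ and $j$ stays bounded and bounded away from zero.
3. If $\mathbf v_l$ is bounded, then $\nabla U\to0$.

Conversely, if $\Lambda(S)\le\alpha$, property 1 fails for $\mathbf f(\mathbf v)=\alpha\mathbf v$, $U=0$, some constant signal and some initial state.

*Proof.* Let $I_S$ be the diagonal indicator matrix of $S$. By the Schur complement, there are $\bar h,\delta>0$ with $L_k+\bar hI_S\succeq(\alpha+\delta)I$ for all $k$. The same inequality then holds for $L(t)$. Put $\mathbf e_i=\mathbf v_i-\mathbf v_l$ and
$$
E=U+\tfrac12\|\mathbf e\|^2+\sum_{i\in S}\frac{(h_i-\bar h)^2}{2\kappa_i}.
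$$
Translation invariance gives $\dot U=\sum_i\mathbf e_i^\top\nabla_{\mathbf p_i}U$. By A1, for almost every $t$,
$$
\dot E\le\mathbf e^\top\big((\alpha I-L(t)-\bar hI_S)\otimes I_n\big)\mathbf e\le-\delta\|\mathbf e\|^2 .
$$
So $U$, $\mathbf e$ and the gains are bounded, and $\|\mathbf e\|^2$ is integrable. This gives property 2 and the convergence of the gains. It also gives global existence, because A1 prevents $\mathbf v_l$ from escaping in finite time.

Property 2 bounds $\nabla U$, so by A1 the derivative of $\|\mathbf e\|^2$ is bounded above. A nonnegative integrable function whose derivative is bounded above tends to zero. Hence $\mathbf e\to0$.

If $\mathbf v_l$ is bounded, then $\dot{\mathbf e}+\nabla U\to0$, so $\int_t^{t+1}\nabla U\to0$. The oscillation of $\nabla U$ on $[t,t+1]$ also tends to zero, since the relative velocities do. This proves property 3.

For the converse, take $L(t)=L_k$ with $\lambda_{\min}((L_k)_{-S})\le\alpha$. Let $\phi\ge0$ be a corresponding eigenvector, extended by zero on $S$. Then $L_k\phi\le\alpha\phi$. The vector $y$ of first coordinates of the $\mathbf e_i$ obeys
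$$
\dot y=(\alpha I-L_k-\operatorname{diag}(h))y .
$$
This system preserves nonnegativity. Starting from $y=\mathbf 1$, we get $\frac{d}{dt}\phi^\top y=y^\top(\alpha\phi-L_k\phi)\ge0$. So $y$ does not tend to zero. ∎

### B. Selection at the exact threshold

**Theorem 2.** Let $\eta\in(0,\frac12]$ be rational, and put $J=\lceil\frac2\eta\ln\frac4\eta\rceil$. A deterministic algorithm, polynomial in the input length and in $1/\eta$, finds an admissible set $S$ with
$$
|S|\le\frac{4(\ln q+2J)}{(1-\eta)^4}\,m(\alpha).
$$
For $\eta=1/\lceil2+\sqrt{\ln q}\rceil$, the factor is $4\ln q+O(\sqrt{\ln q}\,\ln\ln q)$ as $q\to\infty$.

*Proof.* Apply Lemma 4 to the matrices $L_k-\alpha I$, and select the agents of $T$. There are at most $\rho b$ of them. From now on the index set is $\mathcal V\setminus T$. We shall grow a common set $Z$ greedily, and then complete it separately for each graph.

*Step 1: a potential.* Fix a graph and omit the index $k$. Let $M=(L-\alpha I)_{-T}$, with the gains $g$ from Lemma 4. Put
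$$
u=(M+\tfrac12D)^{-1}\mathbf 1>0,\qquad A_Z=G^ZD .
$$
Since $Hu\ge\frac12Du$, we have $A_Zu\le GDu\le2u$. Define
$$
\Psi_i(Z)=\sum_{j=1}^J(1-\eta)^{-j}\frac{(A_Z^ju)_i}{u_i},\qquad B(Z)=\{i:\Psi_i(Z)>4/\eta\}.
$$
Call the agents of $B(Z)$ *bad* for this graph. Both $\Psi_i(Z)$ and $B(Z)$ decrease as $Z$ grows, and $B(Z)\cap Z=\emptyset$. Restoring the graph index, put
$$
\Phi(Z)=\sum_{k=1}^q\ \sum_{i\in B_k(Z)}z_{k,i}\Psi_{k,i}(Z).
$$
The $j$-th term of $\Psi_i$ is at most $4^j$, and the loads of each graph sum to at most $\rho b$. Hence $\Phi(\emptyset)\le2\cdot4^Jq\rho b$.

*Step 2: the greedy decrease.* For $s\notin Z$ and $j\ge1$, Lemma 1(c) gives
$$
A_Z^ju-A_{Z\cup\{s\}}^ju\ \ge\ (A_Z-A_{Z\cup\{s\}})A_Z^{j-1}u=G^Z\mathbf 1_s\,\frac{(A_Z^ju)_s}{G^Z_{ss}} .
$$
Multiply by $\rho x_s\ge g_sG_{ss}\ge g_sG^Z_{ss}$ and sum over $s$:
$$
\sum_{s\notin Z}\rho x_s\big(A_Z^ju-A_{Z\cup\{s\}}^ju\big)\ge A_Z^{j+1}u . \tag{4}
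$$
The first term of $\Psi_i$ is at most $4$. So for a bad agent $i$, (4) yields
$$
\sum_{s\notin Z}\rho x_s\big(\Psi_i(Z)-\Psi_i(Z\cup\{s\})\big)\ge(1-\eta)(\Psi_i(Z)-4)\ge(1-\eta)^2\Psi_i(Z).
$$

The same vector $x$ serves every graph, and no new bad agents appear when $Z$ grows. Summing over graphs and bad agents, we find that some $s$ reduces $\Phi$ by at least the fraction $(1-\eta)^2/(\rho b)$.

Start from $Z=\emptyset$, and add the best agent repeatedly until $\Phi(Z)\le\rho b$. At that point
$$
|Z|\le1+\frac{\rho b}{(1-\eta)^2}\ln(2\cdot4^Jq). \tag{5}
$$

*Step 3: completion.* Fix a graph again, and write $B=B(Z)$. Let $D_B$ be $D$ with the entries outside $B$ set to zero, and put $M^\circ=(M+D_B)_{-Z}$. If $M^\circ$ is empty, there is nothing to do. Otherwise we claim that
$$
M^\circ\succeq\tfrac\eta2D_{-Z}. \tag{6}
$$

Let $\mu$ be the largest number with $M^\circ\succeq\mu D_{-Z}$. By Lemma 1(a), $M^\circ-\mu D_{-Z}$ has a nonzero null vector $\phi\ge0$. Extend it by zero on $Z$, and scale it so that $\phi\le u$ with equality at some agent $i\notin Z$.

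If $i\in B$, Lemma 1(b) gives
$$
\mu g_iu_i=(M\phi)_i+g_iu_i\ge(Mu)_i+g_iu_i>\tfrac12g_iu_i ,
$$
so $\mu>\frac12$.

Suppose $i\notin B$. Off $Z$ we have $H\phi\le(1+\mu)D\phi$, so $\phi\le(1+\mu)A_Z\phi$. In particular $1+\mu>0$. Iterate this inequality, and use $\Psi_i(Z)\le4/\eta\le(1-\eta)^{-J/2}$:
$$
u_i\le(1+\mu)^J(A_Z^Ju)_i\le(1+\mu)^J(1-\eta)^{J/2}u_i .
$$
Hence $1+\mu\ge(1-\eta)^{-1/2}\ge1+\eta/2$. This proves (6).

By (6), $H_{-Z}\preceq M^\circ+D_{-Z}\preceq(4/\eta)M^\circ$. Therefore $((M^\circ)^{-1})_{ii}\le(4/\eta)G_{ii}$. Apply Lemma 2 to $M_{-Z}$ with the gains $D_B$. It repairs this graph with at most
$$
\frac4\eta\sum_{i\in B}z_i\le\sum_{i\in B}z_i\Psi_i(Z)
$$
further agents. Over all graphs, at most $\Phi(Z)\le\rho b$ agents are added.

Let $S$ consist of $T$, $Z$ and these agents. Then $S$ is admissible, and (5) gives
$$
|S|\le1+2\rho b+\frac{\rho b}{(1-\eta)^2}\big(\ln q+(2J+1)\ln2\big).
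$$
Since $J\ge9$ and $1\le b\le m(\alpha)$, the stated bound follows. ∎

### C. The optimal factor with a margin

In practice $\alpha$ is an estimate, so it is natural to compare with sets that pass the test with some room to spare. The output is still required to be admissible.

**Theorem 3.** Fix $\varepsilon\in(0,1]$, let $\alpha>0$, and put
$$
J=\Big\lceil\frac3\varepsilon\ln\frac{31(2+\ln q)}{\varepsilon}\Big\rceil .
$$
A randomized polynomial-time algorithm always returns an admissible set $S$, and
$$
\mathbb E|S|\le(\ln q+3J)\,m((1+\varepsilon)\alpha).
$$
For fixed $\varepsilon$, the factor is $\ln q+O(\ln\ln q)$ as $q\to\infty$.

*Proof.* Rescale so that $\alpha=1$. Let $S^*$ be a smallest set with $\Lambda(S^*)>1+\varepsilon$. Put
$$
\zeta=\frac1{2+\ln q},\qquad\gamma=(2+\varepsilon)^{-J},\qquad\nu=\frac{\ln(16q/\gamma)}{1-\zeta}.
$$
For fixed $\varepsilon$, the number $1/\gamma$ is polylogarithmic in $q$.

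*Step 1: a convex relaxation.* Given a Laplacian $L$, run the Markov chain with generator $-L$ until the $J$-th arrival of an independent rate-one Poisson process. Let $\mathcal R$ be the set of visited agents and $X$ the final agent. For a function $\theta$ of $\mathcal R$, define the matrix
$$
P[\theta]_{ij}=\mathbb E\big[\theta\cdot1\{X=j\}\mid\text{start at }i\big].
$$

Let $R=(I+L)^{-1}$. Then $R\mathbf 1=\mathbf 1$ and $\|R\|=1$. The chain killed on a set $Z$ has generator $-L_{-Z}$, so
$$
P\big[1\{\mathcal R\cap Z=\emptyset\}\big]=(R^Z)^J. \tag{7}
$$

For $x\in[0,1]^N$, put $K(x)=P[\max(1-x(\mathcal R),0)]$. Its entries are nonnegative and convex in $x$, so $\|K(x)\|$ is convex. If $x$ is the indicator of $S^*$, then (7) gives $\|K(x)\|\le\gamma$ for every graph.

The pair $(\mathcal R,X)$ can be sampled in polynomial time for arbitrary weights. Indeed, suppose $\mathcal A$ is the set visited so far. The next event is either a jump out of $\mathcal A$ or a Poisson arrival inside it. Its law is computed from the inverse of the principal submatrix of $I+L$ on $\mathcal A$. At most $N+J$ events occur.

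Let $\hat K_k(x)$ be the empirical version of $K(x)$ for graph $k$. Each entry is an average of variables in $[0,1]$, and is $N$-Lipschitz in $x$ for the maximum norm. Apply Hoeffding's inequality and a union bound on a grid of mesh $\gamma/(4N^2)$. With polynomially many samples, we obtain
$$
\|\hat K_k(x)-K_k(x)\|\le\gamma\quad\text{for all }k\text{ and }x
$$
with probability at least $1-1/N$.

For $b=1,2,\dots$, minimize the convex function $\max_k\|\hat K_k(x)\|$ over $x\in[0,1]^N$ with $x(\mathcal V)\le b$, to accuracy $\gamma$ [20]. Stop at the first value that is at most $3\gamma$. This happens by $b=N$ at the latest. When the estimates are accurate,
$$
x(\mathcal V)\le|S^*|,\qquad\|K_k(x)\|\le4\gamma\quad\text{for all }k. \tag{8}
$$

*Step 2: sampling and completion.* Put each agent $i$ into $Z$ independently with probability $1-e^{-\nu x_i}$. For each $k$, repair $(L_k-I)_{-Z}$ using Corollary 1 with $\rho=16$. Return the union $S$ of $Z$ and these sets. It is always admissible.

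We shall show that, for any $x$ satisfying (8) and each $M=L_k-I$,
$$
\mathbb E\operatorname{opt}(M_{-Z})\le\frac{|S^*|}{16q}. \tag{9}
$$
Inaccurate estimates contribute at most $N\cdot N^{-1}=1$ to $\mathbb E|S|$. So (9) gives $\mathbb E|S|\le(\nu+2)|S^*|$. Finally, since $J\ge13$,
$$
\nu+2\le\ln q+3+2\ln16+2J\ln3\le\ln q+3J .
$$
It remains to prove (9).

*Step 3: a comparison vector.* Split the walks according to their $x$-mass:
$$
P_0=P\big[1\{x(\mathcal R)<1-\zeta\}\big],\qquad
P_1^Z=P\big[1\{x(\mathcal R)\ge1-\zeta,\ \mathcal R\cap Z=\emptyset\}\big].
$$
A fixed set $\mathcal R$ misses $Z$ with probability $e^{-\nu x(\mathcal R)}$. Therefore
$$
(R^Z)^J\le P_0+P_1^Z,\qquad P_0\le K(x)/\zeta,\qquad\mathbb EP_1^Z\le\frac{\gamma}{16q}R^J. \tag{10}
$$

Put $C=2^J(P_0+\gamma R^J)$. By (8), (10) and $\ln(1+\varepsilon/2)\ge\varepsilon/3$,
$$
\|C\|\le\frac5\zeta(1+\varepsilon/2)^{-J}\le\frac{5\varepsilon}{31}<\frac\varepsilon6 .
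$$
Let $G^*$ be the inverse of $M_{-S^*}$, padded with zeros. Then $G^*\ge0$ and $\|G^*\|\le1/\varepsilon$. The nonnegative matrix $Q=2(I+2G^*)RC$ therefore has norm less than $1$. Define
$$
\psi=\sum_{j\ge0}Q^j(I+2G^*)\mathbf 1,\qquad\chi=\mathbf 1+2C\psi .
$$
Both vectors are positive and do not depend on $Z$. They satisfy $\psi=(I+2G^*)R\chi$. Since $R\chi=\mathbf 1+2RC\psi$ and $(M+2I)R=I$, we obtain
$$
\psi_i>(2RC\psi)_i\ \text{ for all }i,\qquad(M\psi)_i=\chi_i>0\ \text{ for }i\notin S^*. \tag{11}
$$

*Step 4: few agents of $S^*$ are still needed.* Let
$$
B=\{i:(RP_1^Z\psi)_i>\gamma(R^{J+1}\psi)_i\}.
$$
By (10) and Markov's inequality, each agent lies in $B$ with probability at most $1/(16q)$. So (9) follows once we show that $S'=Z\cup(S^*\cap B)$ repairs $M$.

Suppose it does not. Lemma 1(a) then gives a nonzero $\phi\ge0$ that vanishes on $S'$ and satisfies $M\phi\le0$ off $S'$. The inequality $M\phi\le0$ also holds on $S'$, by the sign pattern of $M$. Scale $\phi$ so that $\phi\le\psi$ with equality at some agent $i$. Necessarily $i\notin S'$.

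By Lemma 1(b), $(M\psi)_i\le(M\phi)_i\le0$. So (11) forces $i\in S^*$, and hence $i\notin B$.

Now $(I+L)\phi\le2\phi$, and $\phi$ vanishes on $Z$. Thus $\phi\le2R^Z\phi\le2R\phi$. Iterating and using (10), we find
$$
\psi_i=\phi_i\le2^{J+1}\big(R(R^Z)^J\psi\big)_i\le2^{J+1}\big(RP_0\psi+\gamma R^{J+1}\psi\big)_i=(2RC\psi)_i .
$$
This contradicts (11). ∎

### D. The lower bound

We use the theorem of Dinur and Steurer [21]: for every $\delta>0$, it is NP-hard to approximate minimum set cover on a universe of $q$ elements within the factor $(1-\delta)\ln q$.

**Theorem 4.** Fix $\delta\in(0,1)$ and $\varepsilon\ge0$. Suppose that, for all large $q$, a polynomial-time algorithm finds an admissible set of size at most $(1-\delta)\ln q\cdot m((1+\varepsilon)\alpha)$ whenever all $q$ graphs are connected. Then $\mathrm P=\mathrm{NP}$. If the algorithm is randomized and the bound holds in expectation, then $\mathrm{NP}\subseteq\mathrm{BPP}$.

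*Proof.* Take sets $F_1,\dots,F_{N-1}$ covering $\{1,\dots,q\}$, and let $c$ be the minimum size of a cover. Put $C_k=\{i<N:k\in F_i\}$, and fix a positive rational $\alpha<1/(1+\varepsilon)$. In graph $k$, join two agents with weight $1$ if both lie in $C_k$ or both lie outside it. Join all other pairs with weight $\alpha/N$.

If $S$ misses $C_k$, the indicator of $C_k$ has Rayleigh quotient less than $\alpha$. So every admissible set contains a cover.

Conversely, suppose $S$ consists of a cover and agent $N$. In every graph, each remaining agent has a unit-weight edge to $S$. Thus $\Lambda(S)\ge1$, and $m((1+\varepsilon)\alpha)\le c+1$.

Instances with $c\le2/\delta$, or with bounded $q$, can be solved exactly in polynomial time. For the others, $(1-\delta)(c+1)\le(1-\delta/2)c$. The algorithm would therefore approximate set cover within $(1-\delta/2)\ln q$. In the randomized case, Markov's inequality and repetition give the factor $(1-\delta/4)\ln q$ with high probability. ∎

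Theorems 3 and 4 show that, for every fixed margin $\varepsilon\in(0,1]$, the best polynomial-time factor is $(1+o(1))\ln q$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

## IV. Discussion and Extensions

### A. Link failures

Suppose that up to $r$ links of a network may be down at any instant, and that the failed links may change arbitrarily. There are at most $N^{2r}$ failure patterns. For fixed $r\ge1$, Theorem 2 finds in polynomial time a set within a factor $O(r\ln N)$ of the smallest one that is admissible for all patterns. By Theorem 1, no failure detection is needed. Here the failures affect the velocity coupling only.

### B. Other matrices

The proof of Theorem 2 uses only the fact that the matrices are Z-matrices. Take $M_k=\beta I-A_k$, where $A_k$ is a symmetric nonnegative adjacency matrix. We obtain the same factor for deleting the fewest nodes that bring all $q$ spectral radii below $\beta$. This is a multi-network form of the unit-cost node problem in [10], and the threshold is not relaxed.

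### C. Scope of the results

The potential weights $\omega_{ij}$ are fixed, because switching them can inject energy. Collision avoidance is guaranteed for pairs with $\omega_{ij}>0$. The formation approaches critical points of $U$, which need not be minima.

The necessity in Theorem 1 concerns a guarantee over all the allowed dynamics, potentials and signals. A particular potential or a restricted signal may need fewer pseudo-leaders.

## V. Illustrative Examples

Both examples are computed by hand. No simulations are reported.

### A. Choosing separately for each graph

Take agents $1,\dots,q$ and two further agents $a$ and $b$, with $\alpha=\frac12$. Graph $k$ consists of two unit-weight cliques, namely $\{a,k\}$ and the set of all other agents. A set passes the test for graph $k$ exactly when it meets both cliques.

Hence $\{k,b\}$ is a minimum set for graph $k$. Choosing these sets in turn requires $q+1$ agents to be able to receive the leader's velocity. The single set $\{a,b\}$ works for every graph. So even exact optimization on each graph can lose the factor $(q+1)/2$.

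### B. Loads on a complete graph

On the unit-weight complete graph, $\lambda_{\min}(L_{-S})=|S|$ for $|S|<N$. Thus $m(\alpha)=\lfloor\alpha\rfloor+1$ for $0<\alpha<N-1$. The uniform gain $g_i=\alpha+\sqrt\alpha$ gives $H=L+\sqrt\alpha\,I$, and the total load is
$$
(\alpha+\sqrt\alpha)\Big(\frac1{\sqrt\alpha}+\frac{N-1}{N+\sqrt\alpha}\Big)<(1+\sqrt\alpha)^2 .
$$
So the load bound of Lemma 2 is asymptotically exact as $\alpha$ grows, for every $N>\alpha+1$.

## VI. Conclusions

We have turned the pseudo-leader test of [1] into a selection method for arbitrarily switching networks. One fixed set guarantees flocking when it passes the test in each of the $q$ graphs. Such a set can be found deterministically within a factor $(4+o(1))\ln q$ of the minimum. With any fixed margin, the factor becomes $(1+o(1))\ln q$, which matches the hardness bound. Without a margin, the best leading constant lies between $1$ and $4$, and its value remains open.
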